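\documentclass[12pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\title{Two-stage differences in differences is minimax\\ up to a sharp factor of four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The two-stage difference-in-differences estimator is known to be consistent and asymptotically normal when the number of periods is fixed or grows slowly, and to be efficient when errors are spherical. I study it in arbitrary staggered designs, with errors that are independent across units and have bounded variances but unrestricted serial correlation. For every design and every weighted sum of treatment effects, its worst-case root mean squared error is at most four times that of the best possible estimator, linear or not. Four cannot be replaced by a smaller number. For weighted averages of treatment effects, I characterize the minimax risk exactly and give explicit conditions on the design that are necessary and sufficient for consistency and for asymptotic normality. Under the second condition, the usual GMM standard errors remain valid. The results allow any number of periods, treatment groups of size one, and a single never-treated unit.
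\end{abstract}

\section{Introduction}

The two-stage estimator of \citet{gardner2022} is a standard tool for evaluating treatments that are adopted at different times. It fits unit and period effects to the untreated observations, removes them from the treated outcomes, and averages what is left. Gardner shows that it is unbiased and consistent under parallel trends, whatever the heterogeneity in treatment effects, and obtains its asymptotic distribution from a GMM argument with fixed numbers of groups and periods. Applications often look different. The panel may be about as long as it is wide, many groups may contain one unit, and few comparison units may remain in the last periods. The errors are usually serially correlated in an unknown way.

In this paper, I determine how well the estimator performs in all such designs. My main result is a finite-sample comparison with every other estimator. If errors are independent across units and have bounded variances, the worst-case root mean squared error of the two-stage estimator is at most four times the minimax value, and the constant four is best possible. It follows that the two-stage estimator is uniformly consistent whenever any estimator is, and always attains the optimal rate.

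I then turn this comparison into conditions that can be read off the design. For a weighted average of treatment effects, consistent estimation is possible if and only if two quantities tend to zero: the largest share of the weight held by one unit, and the weighted average, over treated observations, of the reciprocal of the number of units still untreated. A related condition characterizes asymptotic normality and implies that Gardner's standard errors are valid.

The closest earlier work is by \citet{bjs2024}, who study the same estimator under the name of imputation. They prove that it is best linear unbiased under spherical errors. With errors clustered by unit, they establish consistency, asymptotic normality and conservative inference under high-level conditions on the implicit weights of the estimator. Their primitive conditions are sufficient rather than necessary, and cover a fixed or slowly growing number of periods. I use their error model and their norm on the weights. \citet{gtty2024} develop the GMM approach further, including for models with unit effects.

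Other papers improve precision by changing the estimator. \citet{harmon2024} treats random-walk errors, while \citet{csx2025} and \citet{chaudhuri2026} estimate features of the covariance in short panels. \citet{cxy2024} interpret least squares with two-way effects as an electrical flow and prove minimax results for single cells under independent errors. To my knowledge, no earlier result bounds the loss of the two-stage estimator relative to the minimax risk under unrestricted serial correlation, uniformly over designs.

I describe the problem and the two-stage weights in Section \ref{sec:motivation}, and present the results in Section \ref{sec:main}. Section \ref{sec:examples} contains examples, and Section \ref{sec:conclusion} concludes. Proofs are in Appendix A.

\section{Motivation}\label{sec:motivation}

\subsection{The problem with long panels and small groups}

Units $i=1,\dots,N$ are observed in periods $t=1,\dots,T$. Unit $i$ is untreated for its first $T_i$ periods and treated afterwards, so that $D_{it}=1(t>T_i)$. Number the units so that
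\[
T=T_1\ge T_2\ge\dots\ge T_N\ge1 .
\]
The requirements $T_1=T$ and $T_N\ge1$ only discard periods with no untreated unit and units with no untreated period. Let $N_t$ be the number of untreated units in period $t$. Cell $(i,t)$ is then untreated exactly when $t\le T_i$, or equivalently $i\le N_t$. I call any such array a \emph{staggered design}, and treat it as fixed.

Parallel trends and no anticipation give
\begin{equation}\label{eq:model}
Y_{it}=\lambda_i+\gamma_t+\beta_{it}D_{it}+\varepsilon_{it},
\end{equation}
where $\lambda_i$, $\gamma_t$ and $\beta_{it}$ are unrestricted constants. The vectors $\varepsilon_i=(\varepsilon_{i1},\dots,\varepsilon_{iT})'$ are independent across units and have mean zero. Unless I say otherwise, the only further assumption is that, for some $\sigma>0$,
\begin{equation}\label{eq:var}
\Var(\varepsilon_{it})\le\sigma^2\quad\text{for all }i,t .
\end{equation}
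Suprema below are over all parameters and error distributions that satisfy these assumptions.

The estimand is $\theta=\sum_{i,t}w_{it}\beta_{it}$, where $w\neq0$ is a known array that vanishes on untreated cells. The two-stage estimator is
\[
\hat\theta=\sum_{i,t}w_{it}(Y_{it}-\hat\lambda_i-\hat\gamma_t),
\]
where $\hat\lambda_i$ and $\hat\gamma_t$ are fitted by least squares on the untreated cells. Equal weights on all treated cells give Gardner's overall average effect on the treated.

For $N\times T$ arrays, write $v_i$ for the $i$th row of $v$, viewed as a vector, and $\langle v,f\rangle=\sum_{i,t}v_{it}f_{it}$. Write $|\cdot|_q$ for the $\ell_q$ norm of a vector. A linear estimator $\langle v,Y\rangle$ is unbiased exactly when $v$ belongs to
\[
\V=\{v:\ v=w\text{ on treated cells, and every row and column of $v$ sums to zero}\}.
\]
This set is nonempty, since each treated cell can be compared with unit 1 and period 1. The worst-case variance of $\langle v,Y\rangle$ under \eqref{eq:var} is $\sigma^2\|v\|^2$, where
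\begin{equation}\label{eq:norm}
\|v\|^2=\sum_i|v_i|_1^2 .
\end{equation}
It is attained by $\varepsilon_{it}=\sigma\xi_i\operatorname{sign}(v_{it})$, with independent standardized $\xi_i$.\footnote{This is the Herfindahl norm of \citet{bjs2024}. \citet{cpm2021} use $\ell_1$ norms in the same way to obtain worst-case standard errors when correlations are unknown.}

The difficulty is that least squares minimizes the wrong norm. By the Gauss--Markov theorem, the two-stage weights minimize $\sum_i|v_i|_2^2$ over $\V$. Since $|v_i|_1$ can be as large as $\sqrt T|v_i|_2$, this only shows that they minimize $\|v\|$ up to a factor of $\sqrt T$. When treatment can switch on and off, the loss really is unbounded (see Section \ref{sec:examples}).

\subsection{The two-stage weights}

Let $\Pi$ be the map that leaves the treated cells of an array unchanged and replaces its untreated cells with their first-stage fitted values. It is an orthogonal projection, and it fixes every array of the form $\lambda_i+\gamma_t$. For any $v\in\V$,
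\[
\langle\Pi v,Y\rangle=\langle v,\Pi Y\rangle=\sum_{i,t}v_{it}\big[(\Pi Y)_{it}-\hat\lambda_i-\hat\gamma_t\big]=\hat\theta ,
\]
because the bracket vanishes on untreated cells. Hence $\hat\theta=\langle v^*,Y\rangle$, where
\begin{equation}\label{eq:proj}
v^*=\Pi v\in\V\quad\text{for every }v\in\V .
\end{equation}
Comparing $\hat\theta$ with other linear estimators therefore amounts to bounding the norm of $\Pi$.\footnote{The same reduction is used to study electrical routing in networks; see \citet{km2009}.}

Staggered adoption makes $\Pi$ explicit. For an array $f$, let $\bar f_k=k^{-1}\sum_{j\le k}f_j$ be the average of its first $k$ rows. Set $\delta_1=0$ and
\begin{equation}\label{eq:delta}
\delta_k=\frac1{T_k}\sum_{t\le T_k}(f_{kt}-\bar f_{k-1,t})\quad(k\ge2),\qquad
\psi_i=\sum_{k>i}\frac{\delta_k}{k}.
\end{equation}
Thus $\delta_k$ compares unit $k$ with the units listed before it, over the periods in which all of them are untreated. Let $B_k$ be the $T\times T$ matrix that replaces the first $T_k$ entries of a vector with their mean and leaves the other entries alone.

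\begin{lemma}\label{lem:first}
For any array $f$, the first stage is solved by
\begin{equation}\label{eq:first}
\hat\lambda_i=\Big(1-\frac1i\Big)\delta_i-\psi_i,\qquad \hat\gamma_t=\bar f_{N_t,t}+\psi_{N_t}.
\end{equation}
Moreover,
\begin{equation}\label{eq:rows}
(\Pi f)_i=B_if_i+\sum_lA_{\max(i,l)}f_l,\qquad
A_m=\frac IN-\frac{B_m}m+\sum_{k>m}\frac{B_k}{k(k-1)} .
\end{equation}
\end{lemma}

The lemma is a convenient form of a known fact: the first stage can be solved recursively \citep{as2024,liu2025}. What matters here is that $A_m$ has size of order $1/m$, whatever the number of periods. The kernel $1/\max(i,l)$ can then be controlled by Hardy's inequality.

\section{A minimax property of the two-stage approach}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix any staggered design and any weights $w$, and let $M=\min_{v\in\V}\|v\|$.
\begin{enumerate}
\item[(a)] The minimax risk over all estimators is $\inf_{\tilde\theta}\sup E(\tilde\theta-\theta)^2=\sigma^2M^2$.
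\item[(b)] The two-stage estimator satisfies $\sup E(\hat\theta-\theta)^2\le16\,\sigma^2M^2$.
\item[(c)] The constant $16$ cannot be reduced, even if the weights are required to be nonnegative and to sum to one.
\end{enumerate}
\end{theorem}

The competing estimators may be biased or nonlinear, and may try to learn the error covariance from the data. The weights may have either sign, so the theorem also covers contrasts between groups or between treatment durations.

Part (a) is a duality argument, based on the hardest one-dimensional subproblem as in \citet{donoho1994}. The substance of the theorem is in (b) and (c). Combining \eqref{eq:rows} with Hardy's inequality gives (b) with $81$ in place of $16$. To obtain the sharp constant, I track the range of the fitted period effects as units are removed one at a time, and construct a potential function for that process in the manner of \citet{burkholder1984}.

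\subsection{Estimands}

Most estimands are weighted averages, with $w\ge0$ and $\sum_{i,t}w_{it}=1$. Let $r_i=\sum_tw_{it}$ be the weight on unit $i$, and $c_t=\sum_iw_{it}$ the weight on period $t$. Define
\begin{equation}\label{eq:H}
H=\sum_ir_i^2+\sum_{s,t}\frac{c_sc_t}{\max(N_s,N_t)},\qquad
\kappa=\max_ir_i+\sum_t\frac{c_t}{N_t}.
\end{equation}
Along a sequence of designs and weights, with $\sigma$ fixed, call $\tilde\theta$ \emph{uniformly consistent} if $\sup P(|\tilde\theta-\theta|>\epsilon)\to0$ for every $\epsilon>0$.

\begin{theorem}\label{thm:avg}
Suppose that $w\ge0$ and $\sum_{i,t}w_{it}=1$. Then
\begin{equation}\label{eq:qp}
M^2=4\min\Big\{\sum_ix_i^2:\ x_i\ge r_i\text{ for all }i,\ \ \sum_{i\le N_t}x_i\ge\sum_{s\ge t}c_s\text{ for all }t\Big\},
\end{equation}
and $\frac45H\le M^2\le4H$. Along any sequence of designs and weights, the following are equivalent:
\begin{enumerate}
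\item[(i)] some estimator is uniformly consistent;
\item[(ii)] the two-stage estimator is uniformly consistent;
\item[(iii)] $\kappa\to0$.
\end{enumerate}
\end{theorem}

Together, the two theorems place the worst-case variance of $\hat\theta$ between $\frac45\sigma^2H$ and $64\sigma^2H$. Condition (iii) does not restrict the number of periods or the sizes of the treatment groups. It also does not require a growing number of never-treated units.

\subsection{Event studies}

Suppose that $n_d$ units are observed after exactly $d\ge1$ periods of treatment. The two-stage event-study coefficient for duration $d$ puts weight $1/n_d$ on each of their cells $(i,T_i+d)$. In this case,
\[
\kappa=\frac1{n_d}+\frac1{n_d}\sum_{i:\,T_i+d\le T}\frac1{N_{T_i+d}} .
\]
The coefficient is therefore uniformly consistent if and only if $n_d\to\infty$ and the harmonic mean of the numbers of available comparison units diverges. If either condition fails, no other estimator is uniformly consistent. The duration $d$ may grow with the sample.

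\subsection{Other forms of dependence}

The protection against strong serial correlation does not come at the expense of performance under weaker dependence. Given a norm $|\cdot|$ on $\mathbb R^T$, replace \eqref{eq:var} with
\begin{equation}\label{eq:class}
\Var(a'\varepsilon_i)\le\sigma^2|a|^2\quad\text{for all }a\in\mathbb R^T\text{ and all }i .
\end{equation}
The $\ell_1$ norm gives back \eqref{eq:var}, and the $\ell_2$ norm bounds the eigenvalues of the covariance matrix. Intermediate $\ell_q$ norms allow long memory, with sums of $m$ errors having standard deviations of order $m^{1/q}$.

\begin{proposition}\label{prop:norms}
Under \eqref{eq:class}, for any norm that is invariant to permutations of the coordinates, the worst-case root mean squared error of $\hat\theta$ is at most $9$ times the minimax value. For the $\ell_q$ norm with $1\le q\le2$, it is at most $9^{2/q-1}$ times the minimax value.
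\end{proposition}

The two-stage estimator is thus within a constant of the minimax risk in all of these classes at once. Staggered designs are also symmetric in units and periods. Transposing the array shows that Theorem \ref{thm:main} continues to hold, with the transpose of the norm \eqref{eq:norm}, if errors are independent across periods and arbitrarily correlated across units.

\subsection{Inference}

Consider again a weighted average, and let $\hat\varepsilon_{it}=Y_{it}-\hat\lambda_i-\hat\gamma_t-\hat\theta D_{it}$. Define
\[
\hat V=\sum_i\Big(\sum_tv^*_{it}\hat\varepsilon_{it}\Big)^2,\qquad
V=\Var(\hat\theta),\qquad
V_\beta=\sum_i\Big(\sum_tw_{it}(\beta_{it}-\theta)\Big)^2 .
\]
For the overall average, $\hat V$ is Gardner's GMM variance estimator with unit effects and clustering by unit. The term $V_\beta$ reflects heterogeneity in treatment effects.\footnote{The form $V+V_\beta$ of the limit below is due to \citet{bjs2024}; see also \citet{chaudhuri2026} for fixed $T$. The new step is to control the first-stage error with no restriction on $T$ or on the number of never-treated units.}

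Fix $q\in[1,2]$, and put $\|v\|_q^2=\sum_i|v_i|_q^2$ and $\ell=\max_i|v^*_i|_q/\|v^*\|_q$. I assume that, for constants $K$ and $k>0$ that do not change along the sequence of designs,
\begin{equation}\label{eq:mom}
E(a'\varepsilon_i)^4\le K^4|a|_q^4\ \text{ for all $a$ and $i$},\qquad V\ge k\|v^*\|_q^2 .
\end{equation}
When $q=1$, the first condition says that the errors have bounded fourth moments. The second says that the variance is of the same order as its worst case. When $q=2$, it holds if the eigenvalues of the error covariances are bounded away from zero.

\begin{theorem}\label{thm:inf}
Consider any sequence of staggered designs, with $w\ge0$ and $\sum_{i,t}w_{it}=1$.
\begin{enumerate}
\item[(a)] If \eqref{eq:mom} holds, $\ell\to0$ and $\max_ir_i\to0$, then
\[
\frac{\hat\theta-\theta}{\sqrt V}\xrightarrow{d}N(0,1)\qquad\text{and}\qquad\frac{\hat V}{V+V_\beta}\xrightarrow{p}1 .
\]
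\item[(b)] When $q=1$, the conditions $\ell\to0$ and $\max_ir_i\to0$ hold together if and only if $\kappa^2/H\to0$. If $\kappa^2/H\not\to0$, there are bounded errors satisfying \eqref{eq:mom} for which $(\hat\theta-\theta)/\sqrt V$ does not converge in distribution to $N(0,1)$.
\end{enumerate}
\end{theorem}

Under the conditions of (a), the usual confidence interval has at least its nominal asymptotic coverage, and has exactly that coverage if $V_\beta=o(V)$. The treatment effects need not be bounded.

\section{Examples}\label{sec:examples}

\emph{One adoption in each period.} Let $N=T$ and $T_i=N+1-i$, so that every group has one member and only one unit is never treated. For the overall average, $r_i\le2/N$, $c_t\le2/N$ and $N_t=N+1-t$. It follows from \eqref{eq:H} that
\[
\frac1N\le H\le\frac{10}N,\qquad \kappa\le\frac{2(2+\log N)}N .
\]
The estimator is $\sqrt N$-consistent under any serial correlation, and $\kappa^2/H\to0$. Repeating every period the same number of times changes neither $H$ nor $\kappa$, so the same conclusions hold with $T$ arbitrarily larger than $N$.

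\emph{Consistency without normality.} Suppose that $n$ units adopt in period 2, another $n$ adopt in period $T\ge3$, and one is never treated. For the overall average, $c_T=2/T$ and $N_T=1$, while $N_t=n+1$ for $1<t<T$. Hence $\kappa$ is of order $1/n+1/T$ and $H$ is of order $1/n+1/T^2$. Uniformly consistent estimation is possible exactly when $n$ and $T$ both diverge. The normality condition $\kappa^2/H\to0$ requires, in addition, that $T/\sqrt n\to\infty$. Here the panel has to be long, not short, for the standard approximation to hold.

\emph{Treatments that switch off.} Theorem \ref{thm:main} fails without staggered adoption. Divide the periods into a first period, a last period, and two sets $P$ and $Q$ of $n^2$ periods each. Let the untreated cells be as follows.
\begin{center}
\begin{tabular}{ccl}
\hline
Group & Number of units & Untreated periods\\
\hline
1 & $n$ & first\\
2 & $n$ & first and last\\
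3 & $n^2$ & first and $P$\\
4 & $1$ & $P$ and $Q$\\
5 & $n^2$ & $Q$ and last\\
\hline
\end{tabular}
\end{center}
The estimand is the average last-period effect in group 1. Its counterfactual trend can be estimated from group 2, or by chaining the trends of groups 3, 4 and 5. By symmetry and the Gauss--Markov theorem, the two-stage estimator gives the chain the share $z$ that minimizes
\[
2(1-z)^2/n+z^2(4/n^2+2/n^4).
\]
As $n\to\infty$, $z\to1$. The single unit in group 4 has $|v_i^*|_1=2z$, so the worst-case variance does not vanish. Using group 2 alone gives a worst-case variance of $8\sigma^2/n$.

\section{Conclusion}\label{sec:conclusion}

Under staggered adoption, ignoring serial correlation in the first stage costs at most a factor of four in worst-case root mean squared error, and some designs come arbitrarily close to that cost. Whether an average effect can be estimated consistently, and whether the two-stage standard errors can be trusted, can be assessed from two numbers that depend only on the adoption dates and the chosen weights.

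These results have limits. They concern worst cases, and an estimator tailored to a particular covariance can do much better at that covariance. They cover balanced panels without covariates. The constant four is sharp over the class of weighted averages, but I have not determined the best constant for the equally weighted average alone, or for the classes in Proposition \ref{prop:norms} with $1<q<2$.

\section*{Appendix A: Proofs}

For a vector $z$, let $\osc(z)=\max_tz_t-\min_tz_t$. I use repeatedly that if the entries of $a$ sum to zero, then its positive entries sum to $|a|_1/2$, and $|a'z|\le\frac12|a|_1\osc(z)$.

\subsection*{The first stage (Lemma \ref{lem:first})}

Define $\hat\lambda$ and $\hat\gamma$ by \eqref{eq:first}, and let $e_{it}=f_{it}-\hat\lambda_i-\hat\gamma_t$ on untreated cells. I check the normal equations. Since $\psi_{i-1}=\psi_i+\delta_i/i$, we have $\hat\lambda_i=\delta_i-\psi_{i-1}$, and induction on $p$ gives
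\[
\sum_{i\le p}\hat\lambda_i=-p\psi_p .
\]
Taking $p=N_t$ shows that $\sum_{i\le N_t}e_{it}=0$ for every $t$.

Let $S_k=\sum_{t\le T_k}e_{kt}$. For $k\ge2$, the preceding display gives $\hat\lambda_k-(k-1)^{-1}\sum_{j<k}\hat\lambda_j=\delta_k$. By the definition of $\delta_k$, therefore,
\[
\sum_{j<k}\sum_{t\le T_k}e_{jt}=(k-1)S_k ,
\]
which also holds for $k=1$. Summing the column equations over $t\le T_k$ now yields $kS_k+\sum_{j>k}S_j=0$. Downward induction from $k=N$ gives $S_k=0$ for all $k$, which proves \eqref{eq:first}.

Next, I claim that
\begin{equation}\label{eq:tele}
(\Pi f)_i=\bar f_N+B_i(f_i-\bar f_i)-\sum_{k>i}B_k(\bar f_k-\bar f_{k-1}).
\end{equation}
Fix $t$ and let $p=N_t$. Entry $t$ of $B_k(\bar f_k-\bar f_{k-1})$ is $\delta_k/k$ if $k\le p$, and $\bar f_{kt}-\bar f_{k-1,t}$ if $k>p$. Entry $t$ of $B_i(f_i-\bar f_i)$ is $(1-1/i)\delta_i$ if $i\le p$, and $f_{it}-\bar f_{it}$ if $i>p$. Entry $t$ of the right side of \eqref{eq:tele} is thus $\hat\lambda_i+\hat\gamma_t$ if $i\le p$, and $f_{it}$ otherwise, as claimed. Collecting the coefficient of each $f_l$ in \eqref{eq:tele} gives \eqref{eq:rows}. \qed

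\subsection*{The minimax risk (Theorem \ref{thm:main}(a))}

I give the argument for the general class \eqref{eq:class}, with $\|v\|^2=\sum_i|v_i|^2$ and $M=\min_\V\|v\|$. The minimizing $v$ has risk at most $\sigma^2M^2$, so only the lower bound needs proof.

Let $|\cdot|_*$ be the dual norm. Separating the affine set $\V$ from the open ball of radius $M>0$ gives an array $f$ with
\[
\sum_i|f_i|_*^2=1,\qquad\langle f,v\rangle=M\quad\text{for all }v\in\V .
\]
In particular, $f$ is orthogonal to every array that vanishes on treated cells and has zero row and column sums. It is therefore a linear combination of row indicators, column indicators and indicators of treated cells. So for every $s\in\mathbb R$, the array $sf$ is a possible mean in \eqref{eq:model}, and its estimand is $\theta=\langle v,sf\rangle=sM$.

Put $y_i=|f_i|_*$, let the $\xi_i$ be independent standard normal variables, and consider the submodel
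\[
Y_i=(sy_i+\sigma\xi_i)f_i/y_i ,
\]
with $Y_i=0$ if $y_i=0$. Its errors satisfy \eqref{eq:class}, since $|a'f_i|\le|a|y_i$. The statistic $\sum_iy_i(sy_i+\sigma\xi_i)\sim N(s,\sigma^2)$ is sufficient for $s$. The minimax risk for estimating an unrestricted normal mean is its variance, so the minimax risk for $sM$ is $\sigma^2M^2$. \qed

The same submodel shows that uniform consistency requires $M\to0$. The values $s=\pm\sigma$ give estimands $\pm\sigma M$, while the total variation distance between the two distributions is a constant less than one.

\subsection*{The factor of four (Theorem \ref{thm:main}(b))}

\begin{lemma}\label{lem:osc}
If $0\le f_{it}\le y_i$ for all $i$ and $t$, then $\sum_i\osc\big((\Pi f)_i\big)^2\le16\sum_iy_i^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: the range of a row.} Let $h_i=i^{-1}\sum_{j\le i}y_j$ and $d_i=(1-1/i)\delta_i$, with $\delta_i$ and $\psi_i$ as in \eqref{eq:delta}. Then $0\le\bar f_{it}\le h_i$, and $-h_{i-1}\le\delta_i\le y_i$ for $i\ge2$. Hence $-h_i\le d_i\le y_i$ for all $i$. Define
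\[
\alpha_i=\max_{p\ge i}(\psi_p+h_p)-\psi_i\ge h_i,\qquad
\eta_i=\psi_i-\min_{p\ge i}\psi_p\ge0,\qquad R_i=\alpha_i+\eta_i .
\]
By \eqref{eq:first}, an untreated entry of $(\Pi f)_i$ equals $d_i-\psi_i+\psi_p+\bar f_{pt}$, with $p=N_t\ge i$. It therefore lies in $[d_i-\eta_i,d_i+\alpha_i]$. Treated entries lie in $[0,y_i]$. So the oscillation of the row is at most
\[
\Omega_i=\max\{R_i,\ y_i,\ d_i+\alpha_i,\ y_i-d_i+\eta_i\},
\]
and the bounds on $d_i$ give $\Omega_i\le R_i+y_i$.

\emph{Step 2: a potential function.} Let $\Phi_0=0$ and $\Phi_i=4iR_i(R_i-2h_i)$. I will show that
\begin{equation}\label{eq:step}
\Omega_i^2\le Q_i:=16y_i^2+\Phi_i-\Phi_{i-1}\quad\text{for every }i .
\end{equation}
Since $R_N=h_N$, we have $\Phi_N\le0$, so summing \eqref{eq:step} proves the lemma.

Fix $i$, drop that subscript, and mark quantities with subscript $i-1$ by a prime. Because $15y^2-10Ry+3R^2\ge0$,
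\begin{equation}\label{eq:easy}
16y^2+4R^2-8Ry\ge(R+y)^2\ge\Omega^2 .
\end{equation}
For $i=1$, the left side is $Q$, and \eqref{eq:step} follows.

Now let $i\ge2$. From $\psi'=\psi+\delta/i$ we obtain $\alpha'=\max(h',\alpha-\delta/i)$ and $\eta'=\max(0,\eta+\delta/i)$. Hence
\begin{equation}\label{eq:rec}
R'=\max\{R,\ \ \alpha-\delta/i,\ \ h'+\eta+\delta/i,\ \ h'\}.
\end{equation}
Let $\Delta=R'-R$. Using $-h'\le\delta\le y$, $\alpha\ge h$ and $h'-h=(h'-y)/i$, each term in \eqref{eq:rec} is at most $R+h'/i$. Thus $0\le\Delta\le h'/i$. Put
\[
g=h'-\Delta/2,\qquad b=R-g ,
\]
and note that $0\le(i-1)\Delta\le h'-\Delta\le g$. Substituting $ih=(i-1)h'+y$ into the definition of $Q$ gives
\[
Q=16y^2+4R^2-8Ry-8(i-1)\Delta\,b .
\]
If $\Delta=0$ or $b\le0$, then \eqref{eq:step} follows from \eqref{eq:easy}.

\emph{Step 3: the case $\Delta>0$ and $b>0$.} Since $(i-1)\Delta\le g$ and $R=g+b$,
\[
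Q\ge16y^2-8Ry+4g^2+4b^2 .
\]
This has two consequences. First, $4g^2+4b^2\ge2R^2$, so $Q\ge R^2+(R-4y)^2\ge R^2$. Second, $4b^2-8by\ge-4y^2$, so
\[
Q\ge12y^2-8gy+4g^2=(y+g)^2+(11y^2-10gy+3g^2)\ge(y+g)^2 .
\]
It remains to show that $d+\alpha$ and $y-d+\eta$ are both at most $\max(R,y+g)$.

The maximum in \eqref{eq:rec} is not $R$, because $\Delta>0$. It is not $h'$ either, because that would give $b=-\Delta/2<0$. Two possibilities remain.

If $R'=\alpha-\delta/i$, then $\Delta=-\delta/i-\eta>0$. Hence $\delta<0$ and $d+\alpha\le R$. Also,
\[
y-d+\eta=y-\delta-\Delta\le y+h'-\Delta\le y+g .
\]

If $R'=h'+\eta+\delta/i$, then $\Delta=h'+\delta/i-\alpha$, so
\[
d+\alpha=\delta+h'-\Delta\le y+g .
\]
Moreover, $\Delta>0$ and $\alpha\ge h$ imply $\delta>y-h'$. Hence $y-d<y/i+(1-1/i)h'=h\le\alpha$, and so $y-d+\eta\le R$. This proves \eqref{eq:step}.
\end{proof}

To prove (b), take $y_i=|v_i^*|_1$ and $f_{it}=y_i1(v^*_{it}>0)$. For any $v\in\V$, by \eqref{eq:proj}, the Cauchy--Schwarz inequality and Lemma \ref{lem:osc},
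\[
\tfrac12\|v^*\|^2=\langle f,v^*\rangle=\langle\Pi f,v\rangle
\le\tfrac12\sum_i\osc\big((\Pi f)_i\big)|v_i|_1\le2\|v^*\|\,\|v\| .
\]
Thus $\|v^*\|\le4M$. Since $\hat\theta$ is unbiased, its worst-case risk is $\sigma^2\|v^*\|^2\le16\sigma^2M^2$. \qed

\subsection*{Sharpness (Theorem \ref{thm:main}(c))}

Fix positive integers $n$, $J$ and $m\ge2$. Take $n+J$ units, with $T_i=m^{n+1-i}$ for $i\le n$ and $T_i=1$ for $i>n$. Let $y_k=k^{-1/2}$ for $k\le n$. Set $w_{i,T_k}=y_k/J$ for $i>n$ and $k\le n$, and set all other weights to zero. Rescaling $w$ to sum to one does not affect the ratio $\|v^*\|/M$.

One element of $\V$ has $v_{k,T_k}=-y_k$ and $v_{k1}=y_k$ for $k\le n$, has $v_{i1}=-\sum_ky_k/J$ for $i>n$, and is zero on the other untreated cells. Hence
\[
M^2\le4|y|_2^2+4|y|_1^2/J .
\]

For a lower bound on $\|v^*\|$, define an array $f$ as follows. For $j\le n$, let $f_{jt}=y_j$ if $T_{j+1}<t\le T_j$, or if $t=T_k$ for some $j<k\le n$. Let all other entries be zero. The first column of $f$ is zero, so $\delta_i=\hat\lambda_i=0$ for $i>n$. As $m\to\infty$, $\delta_k\to y_k$ for $2\le k\le n$. Indeed, row $k$ equals $y_k$ on at least a fraction $1-1/m$ of the periods $t\le T_k$, while each earlier row is nonzero on at most $n$ of them.

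Since $N_{T_k}=k$, applying the two-stage estimator to $f$ and using \eqref{eq:first} gives
\[
-\langle v^*,f\rangle=\sum_{k\le n}y_k\Big(\frac1k\sum_{l\le k}y_l+\psi_k\Big)\ \longrightarrow\ S_n:=\sum_{k,l\le n}\frac{y_ky_l}{\max(k,l)}\qquad(m\to\infty).
\]
The left side does not depend on $J$, and it is at most $\frac12|y|_2\|v^*\|$. Letting $m,J\to\infty$, we obtain $\liminf\|v^*\|/M\ge S_n/|y|_2^2$. Finally, $|y|_2^2=\log n+O(1)$ and
\[
S_n=2\sum_{k\le n}k^{-3/2}\sum_{l\le k}l^{-1/2}-\sum_{k\le n}k^{-2}=4\log n+O(1).
\]
The ratio $S_n/|y|_2^2$ therefore tends to $4$. \qed

\subsection*{Other forms of dependence (Proposition \ref{prop:norms})}

Each $B_k$ is an average of permutation matrices, so it is a contraction in any permutation-invariant norm. Because $1/N+\sum_{m<k\le N}1/(k(k-1))=1/m$, it follows that $|A_ma|\le2|a|/m$. By \eqref{eq:rows},
\begin{equation}\label{eq:rowbound}
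|(\Pi v)_i|\le|v_i|+2\sum_l\frac{|v_l|}{\max(i,l)} .
\end{equation}
Hardy's inequality states that the averaging map $(x_i)\mapsto(i^{-1}\sum_{l\le i}x_l)$ has norm at most $2$ on $\ell_2$ \citep[Theorem 326]{hlp1952}. The matrix with entries $1/\max(i,l)$ is entrywise at most the sum of that map and its transpose, so its norm is at most $4$. Hence $\sum_i|(\Pi v)_i|^2\le81\sum_i|v_i|^2$. Together with \eqref{eq:proj} and the minimax risk found above, this proves the first claim.

The same bound holds for complex arrays. So $\Pi$ has norm at most $9$ on $\ell_2(\ell_1)$ and, being an orthogonal projection, at most $1$ on $\ell_2(\ell_2)$. By the Riesz--Thorin theorem for mixed norms \citep{bp1961}, its norm on $\ell_2(\ell_q)$ is at most $9^\vartheta$, where $1/q=\vartheta+(1-\vartheta)/2$. That is, $\vartheta=2/q-1$. \qed

\subsection*{Weighted averages (Theorem \ref{thm:avg})}

\emph{The minimax risk.} Let $C_t=\sum_{s\ge t}c_s$. Given $v\in\V$, put $x_i=|v_i|_1/2$. This is the sum of the positive entries of row $i$, so $x_i\ge r_i$. It is also the sum of the negative parts $v^-_{it}=\max(-v_{it},0)$. Since columns sum to zero,
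\begin{equation}\label{eq:col}
c_t\le\sum_{i\le N_t}v^-_{it}.
\end{equation}
Summing over periods from $t$ onward gives $C_t\le\sum_{i\le N_t}x_i$. Thus $x$ is feasible in \eqref{eq:qp}, and $\|v\|^2=4|x|_2^2$.

Conversely, let $x$ be feasible. For $t=T,T-1,\dots,2$ in turn, split $c_t$ into amounts $\pi_{it}\ge0$ assigned to the units $i\le N_t$, so that no unit receives more than $x_i$ in total. This is possible because the capacity remaining at step $t$ is $\sum_{i\le N_t}x_i-C_{t+1}\ge c_t$. Let $\pi_{it}=0$ on treated cells and $z_i=\sum_{t\ge2}\pi_{it}$. Set $v_{it}=w_{it}-\pi_{it}$ for $t\ge2$ and $v_{i1}=z_i-r_i$. Then $v\in\V$ and $|v_i|_1=2\max(r_i,z_i)\le2x_i$. This proves \eqref{eq:qp}.

\emph{Comparison with $H$.} Let $u_i=\sum_{t\le T_i}c_t/N_t$. Expanding the square shows that $|u|_2^2$ is the double sum in \eqref{eq:H}, so $H=|r|_2^2+|u|_2^2$. The choice $\pi_{it}=c_t/N_t$ gives some $v\in\V$ with
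\begin{equation}\label{eq:even}
|v_i|_1=2\max(r_i,u_i)\le2\kappa,\qquad\|v\|^2\le4H .
\end{equation}
Hence $M^2\le4H$. For any feasible $x$,
\[
|u|_2^2\le2\sum_s\frac{c_s}{N_s}C_s\le2\sum_s\frac{c_s}{N_s}\sum_{i\le N_s}x_i=2\sum_iu_ix_i .
\]
So $|u|_2\le2|x|_2$. Since also $|r|_2\le|x|_2$, we have $H\le5|x|_2^2$, and therefore $M^2\ge\frac45H$.

\emph{Consistency.} Statement (i) implies $M\to0$, by the remark after the proof of Theorem \ref{thm:main}(a). By Theorem \ref{thm:main}(b), $M\to0$ implies (ii), and (ii) implies (i). Both are thus equivalent to $H\to0$. Because the weights sum to one, $H\le\kappa$. Conversely, $\max_ir_i\le\sqrt H$, and for any $L\ge1$,
\[
\sum_t\frac{c_t}{N_t}\le\frac1L+\sum_{t:\,N_t\le L}c_t\le\frac1L+\sqrt{LH}.
\]
So $H\to0$ if and only if $\kappa\to0$. \qed

\subsection*{Inference (Theorem \ref{thm:inf})}

In this proof, write $v$ for $v^*$, and use $|\cdot|$ and $\|\cdot\|$ for $|\cdot|_q$ and $\|\cdot\|_q$.

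\emph{Normality.} The variables $Z_i=v_i'\varepsilon_i$ are independent, and $\hat\theta-\theta=\sum_iZ_i$. By \eqref{eq:mom},
\[
\sum_iEZ_i^4\le K^4\ell^2\|v\|^4=o(V^2).
\]
Lyapunov's theorem gives asymptotic normality, and Chebyshev's inequality gives $\sum_iZ_i^2/V\xrightarrow{p}1$.

\emph{The first-stage error.} I next show that
\begin{equation}\label{eq:fs}
\sum_i\big(v_i'(\hat\gamma-\gamma)\big)^2=o_p(V).
\end{equation}
Let $a$ be a vector whose entries sum to zero, so that $B_1a=0$. Unit 1 is never treated, so \eqref{eq:rows} and the symmetry of $A_j$ give
\[
a'(\hat\gamma-\gamma)=a'(\Pi\varepsilon)_1=\sum_j(A_ja)'\varepsilon_j .
\]
Suppose that $B_La=0$ for some $L\le N$. Then $B_ka=0$ for all $k\le L$. It follows that $|A_ja|\le|a|/L$ for $j\le L$, while $|A_ja|\le2|a|/j$ for $j>L$. Hence
\begin{equation}\label{eq:gam}
E\big(a'(\hat\gamma-\gamma)\big)^2\le5K^2|a|^2/L\qquad\text{whenever }B_La=0 .
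\end{equation}

Split $v_i$ into $(I-B_L)v_i$ and $B_Lv_i$. The first part has norm at most $2|v_i|$ and is annihilated by $B_L$. The entries of the second part sum to zero, so \eqref{eq:gam} applies to it with $L=1$.

For $i\ge L$, the entries of $B_Lv_i$ in periods after $T_L$ are the weights $w_{it}\ge0$. Its remaining entries are equal to one another, and hence nonpositive. All of these vectors therefore have the same sign pattern. Since $1\le q\le2$ and $\sum_iv_i=0$,
\[
\Big(\sum_{i\ge L}|B_Lv_i|^2\Big)^{1/2}\le\Big(\sum_{i\ge L}|B_Lv_i|^q\Big)^{1/q}
\le\Big|\sum_{i\ge L}B_Lv_i\Big|=\Big|\sum_{i<L}B_Lv_i\Big|\le(L-1)\ell\|v\| .
\]
Adding the terms with $i<L$ gives $\sum_i|B_Lv_i|^2\le L^2\ell^2\|v\|^2$. Consequently,
\[
E\sum_i\big(v_i'(\hat\gamma-\gamma)\big)^2\le K^2\|v\|^2\big(40/L+10L^2\ell^2\big).
\]
Take $L=\lfloor\ell^{-1/2}\rfloor$, which is at most $N$ because $\ell\ge N^{-1/2}$. The right side is then $o(V)$, which proves \eqref{eq:fs}.

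\emph{The variance estimator.} Let $b_i=\sum_tw_{it}(\beta_{it}-\theta)$. Since each row of $v$ sums to zero, the unit effects cancel, and
\[
\sum_tv_{it}\hat\varepsilon_{it}=Z_i+b_i-v_i'(\hat\gamma-\gamma)-r_i(\hat\theta-\theta).
\]
The third term is controlled by \eqref{eq:fs}. For the fourth, $\sum_ir_i^2(\hat\theta-\theta)^2\le(\max_ir_i)\,O_p(V)=o_p(V)$. By the triangle inequality,
\[
\hat V^{1/2}=\Big(\sum_i(Z_i+b_i)^2\Big)^{1/2}+o_p(V^{1/2}).
\]
Finally, $\Var(\sum_ib_iZ_i)\le K^2\ell^2\|v\|^2V_\beta=o\big((V+V_\beta)^2\big)$. Thus $\sum_i(Z_i+b_i)^2/(V+V_\beta)\xrightarrow{p}1$, which completes the proof of (a).

\emph{The condition on the design.} Let $q=1$. By Theorems \ref{thm:main} and \ref{thm:avg}, $\frac45H\le\|v\|^2\le64H$. For any nonnegative vector $x$ and any positive integer $L$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:harm}
\sum_i\frac{x_i}i\le(1+\log L)\max_ix_i+\frac{|x|_2}{\sqrt L}.
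\end{equation}

Suppose that $\ell\to0$, and take $x_i=|v_i|/2$. Then $\max_ir_i\le\max_ix_i=o(\sqrt H)$. In particular, $\max_ir_i\to0$, since $H\le2$. By \eqref{eq:col}, $\sum_tc_t/N_t\le\sum_ix_i/i$. Applying \eqref{eq:harm} and then letting $L$ grow shows that $\kappa=o(\sqrt H)$.

Conversely, suppose that $\kappa=o(\sqrt H)$. Apply \eqref{eq:rowbound} and \eqref{eq:harm} to the element of $\V$ in \eqref{eq:even}, whose image under $\Pi$ is $v$. This gives
\[
\max_i|v_i|\le2\kappa(3+2\log L)+4\sqrt{H/L}
\]
for every $L$, so $\ell\to0$.

\emph{Necessity.} If $\kappa^2/H\not\to0$, then $\ell\not\to0$. Let $\varepsilon_{it}=\xi_i\operatorname{sign}(v_{it})$, where the $\xi_i$ are independent fair signs. Then \eqref{eq:mom} holds with $K=k=1$, and
\[
\frac{\hat\theta-\theta}{\sqrt V}=\sum_i\frac{|v_i|}{\|v\|}\xi_i .
\]
The fourth moment of this sum is $3-2\sum_i|v_i|^4/\|v\|^4\le3-2\ell^4$, and its sixth moment is at most $15$. Convergence to $N(0,1)$ would force the fourth moment to converge to $3$, which it does not. \qed

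\end{document}
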